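\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\slim}{\mathop{\text{\rm s-lim}}}

\begin{document}
\title{A short proof of modified scattering for linear wave equations with a repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Shen proved that the wave equation with a repulsive potential of decay rate $\beta>1/3$ has a unitary modified wave operator, both on the half line and in $\Rm^d$, $d\geq 3$. We give a short proof of both theorems. It consists of computing the generalized Fourier transform of an outgoing wave packet. This one computation yields existence and completeness, is unaffected by a singularity at the origin, and applies to every angular momentum. It needs neither monotonicity nor a second derivative of the potential.
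\end{abstract}

\section{Introduction}

\subsection{Topic and background}

We study the long time behaviour of finite-energy solutions to
\begin{equation}\label{wave}
 u_{tt}-\Delta u+q(|x|)u=0,\qquad (x,t)\in X\times\Rm,
\end{equation}
where $X$ is either $\Rm^+=(0,\infty)$, with the Dirichlet condition, or $\Rm^d$ with $d\geq3$. The model potential is $q(r)=r^{-\beta}$. If $q$ is not integrable at infinity, the free evolution has to be corrected by a phase before it can be compared with \eqref{wave}. We begin with the earlier work on this problem.

\paragraph{Schr\"odinger equations} Phase corrections go back to Dollard \cite{Dollard}, and were developed by Buslaev--Matveev \cite{BM} and H\"ormander \cite{Hormander}. For radial or one-dimensional potentials, wave operators can be obtained from the asymptotics of generalized eigenfunctions. See Green--Lanford \cite{GL} for short range potentials, and Matveev--Skriganov \cite{MS} and Christ--Kiselev \cite{CK} for slowly decaying ones.

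\paragraph{Wave equations} Mizutani \cite{Mizutani} treated inverse square potentials in the energy space. Denisov \cite{Denisov} constructed a modified half wave operator on $\Rm^+$ for $q\in L^2$ with $|q|\lesssim(1+x)^{-1/2}$. Fan and Shen \cite{FS} found the phase for repulsive potentials with decay rate $\beta>1/3$. They proved that the resulting wave operator is unitary between the energy spaces, on $\Rm^+$ and on $\Rm^d$. These are the two theorems that we reprove.

\subsection{Main idea}

The proof in \cite{FS} has three stages. For potentials regular at the origin, it expands the wave functions with a quantitative remainder, finds the spectral measure from the eigenvalues of truncated operators, and evaluates the solution in physical space. A theory of inward and outward energy, built on Morawetz estimates and flux identities, then admits singular potentials. Finally, the asymptotic analysis of a differential equation in time lifts the result to $\Rm^d$. When $\beta\leq1/2$, this last stage uses a hypothesis on $q''$.

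We replace the three stages by one computation. We take a wave packet $g_t$ that lives near $x=t$ and integrate it against a single wave function.

\paragraph{The main ingredients}
\begin{itemize}
 \item On the support of $g_t$ the potential is almost constant. A wave function of energy $k^2$ is therefore almost a sinusoid there, and Fourier inversion evaluates the integral. We only need the asymptotics of the wave function at the point $x=t$, with no rate.
 \item Nothing has to be known in advance about the spectral measure. The packet has negligible spectral mass near $k=0$ and $k=\infty$, so the pointwise formula also holds in norm. Conservation of the norm then gives completeness.
 \item The packet never meets the origin, so a singularity there plays no role. In particular, the \emph{same} packet can be expanded for $-\partial_x^2+\mu x^{-2}+q$ and for $-\partial_x^2+\mu x^{-2}$. Comparing the two expansions proves the theorem for each spherical harmonic.
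\end{itemize}

\paragraph{Sources of the ideas} The closest argument is that of Denisov \cite[Section 5]{Denisov}. He also transforms a truncated wave packet, and integrates by parts against its partial Fourier integrals. The phase $P$, the window $|x-t|\leq t^\tau$, the shift of the wave number by the potential at $x=t$, and the passage from $L^2$ to $\dot H^1$ by comparing norms all appear in \cite{FS}. Lemma \ref{ode} is a classical Pr\"ufer argument. What we add is the use of Denisov's method with the shifted wave number, together with the second and third points above. Both \cite{Denisov} and \cite{FS} analyse the spectral measure first.

Apart from textbook facts, we quote only the general eigenfunction expansion theorem (Theorem \ref{expansion}). It assumes no decay of the potential and says nothing about the type of the spectrum. Its regular case is also the starting point of \cite{FS}.

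\subsection{Assumptions and notations}

\begin{definition}
A potential $q\in C^1(\Rm^+)$ is admissible with decay rate $\beta>1/3$ if
\begin{itemize}
 \item $q\geq0$, $q(x)\lesssim x^{-2}$ for $x\leq1$, and $q(x)\lesssim x^{-\beta}$ for $x\geq1$;
 \item $q'\in L^1(1,\infty)$;
 \item in the case $\beta\leq1/2$, also $|q'(x)|\lesssim x^{-1-\beta}$ for $x\geq1$.
\end{itemize}
\end{definition}

A decay rate $\beta\geq1$ may be replaced by $3/4$, so in the proofs we assume $\beta<1$.

\paragraph{Self-adjoint operators} Let $\mathbf H_0=-\Delta$ and $\mathbf H=-\Delta+q(|x|)$ be defined by their quadratic forms on $H^1_0(X)$. Both forms are closed there, by Hardy's inequality. Both operators are nonnegative and injective, and commute with complex conjugation.

\paragraph{Energy spaces} The space $\dot H^1$ is the completion of $C_c^\infty(X)$ in the norm $\|\nabla u\|_{L^2}$. The space $\dot{\mathcal H}^1_q$ consists of those $u\in\dot H^1$ for which
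\[
 \|u\|_{\dot{\mathcal H}^1_q}^2=\int_X\left(|\nabla u|^2+q|u|^2\right)\dd x<\infty .
\]
A cut-off at infinity and Hardy's inequality show that $H^1_0(X)$ is dense in it.

\paragraph{Propagation operators} Let $\vec{\mathbf S}_q(t)$ be the unitary group on $\dot{\mathcal H}^1_q\times L^2$ that sends the data of \eqref{wave} to $(u(t),u_t(t))$. For $t\geq1$ and $k>0$ put
\begin{gather*}
 Q_1(t)=\int_1^tq(s)\dd s,\qquad Q_2(t)=\int_1^tq(s)^2\dd s,\\
 P(k,t)=\frac{Q_1(t)}{2k}+\frac{Q_2(t)-2q(t)Q_1(t)}{8k^3},\qquad \eta(k,t)=kt+P(k,t).
\end{gather*}
The modified free evolution is the unitary operator on $\dot H^1\times L^2$ given by
\begin{equation}\label{defU}
 \vec{\mathbf U}(t)=\begin{pmatrix}\cos\eta(k,t)&k^{-1}\sin\eta(k,t)\\-k\sin\eta(k,t)&\cos\eta(k,t)\end{pmatrix}\bigg|_{k=\sqrt{\mathbf H_0}} .
\end{equation}
It is a multiplier for the sine transform on $\Rm^+$, and for the Fourier transform on $\Rm^d$.

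\paragraph{Constants} Implicit constants may depend on the potential, on the profile $f$ of a wave packet, and on a compact subset of $\Rm^+$ in which $k$ varies. An unmarked norm is an $L^2$ norm with respect to Lebesgue measure.

\subsection{Main results}

\begin{theorem}[The half line]\label{thm1}
Let $X=\Rm^+$ and let $q$ be admissible with decay rate $\beta>1/3$. Then
\[
 \vec{\mathbf W}=\slim_{t\to+\infty}\vec{\mathbf U}(t)^{-1}\vec{\mathbf S}_q(t)
\]
exists in $\dot H^1\times L^2$, and is a unitary bijection from $\dot{\mathcal H}^1_q\times L^2$ onto $\dot H^1\times L^2$. This remains true after either of the following changes.
\begin{itemize}
 \item If $\beta>1/2$, replace $P(k,t)$ by $Q_1(t)/2k$.
 \item If $q\in L^1(1,\infty)$, replace $P$ by $0$, so that $\vec{\mathbf U}(t)$ is the free wave group.
\end{itemize}
\end{theorem}

\begin{theorem}[Higher dimensions]\label{thm2}
Let $X=\Rm^d$ with $d\geq3$, and let $q$ be admissible with decay rate $\beta>1/3$. Then all the conclusions of Theorem \ref{thm1} hold.
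\end{theorem}

\begin{remark}
These statements contain Theorems 1.6 and 1.7 of \cite{FS}. The potentials of types I, II and III considered there are positive and decreasing, so $q'\in L^1(1,\infty)$. They are $O(x^{-2})$ at the origin and satisfy our decay conditions. Hence they are admissible. The self-adjoint operators used in \cite{FS} have their domains inside $H^1_0$, so they coincide with ours. Monotonicity, the bound on $q'$ near the origin and the hypothesis on $q''$ are not needed here.
\end{remark}

\subsection{The structure of this work}

Section \ref{sec2} recalls the eigenfunction expansion and finds the leading behaviour of the wave functions. Section \ref{sec3} contains the wave packet computation and the proof of Theorem \ref{thm1}. Section \ref{sec4} sums over spherical harmonics to prove Theorem \ref{thm2}.

\section{Asymptotics of wave functions}\label{sec2}

Fix an admissible $q$ and a number $\mu\geq0$. We treat together the two operators
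\[
 \mathbf A_\sigma=-\frac{{\rm d}^2}{{\rm d}x^2}+V_\sigma,\qquad V_\sigma(x)=\frac{\mu}{x^2}+\sigma q(x),\qquad\sigma\in\{0,1\},
\]
defined by their forms on $H^1_0(\Rm^+)$. The index $\sigma$ is omitted when a statement applies to both.

\subsection{The eigenfunction expansion}

We use the Weyl--Titchmarsh--Kodaira theorem in the following form. See Gesztesy--Zinchenko \cite{GZ}, or Kostenko--Sakhnovich--Teschl \cite[Lemma 2.2 and Theorem 3.4]{KST}.

\begin{theorem}\label{expansion}
Let $V\in L^1_{\rm loc}(\Rm^+)$ be real, and let $\mathbf A$ be a self-adjoint realization of $-{\rm d}^2/{\rm d}x^2+V$ with separated boundary conditions. Suppose that its restriction to $(0,1)$, with the Dirichlet condition at $1$, has purely discrete spectrum. Then there are real nonzero solutions $\phi(\cdot,E)$ of $-\phi''+V\phi=E\phi$, whose Cauchy data at $x=1$ are continuous in $E\in\Rm$, and a locally finite measure $\rho$ on $\Rm$, with the following property. The map
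\[
 g\mapsto\int_0^\infty\phi(x,E)g(x)\dd x,\qquad g\in L^2\text{ with compact support},
\]
extends to a unitary operator from $L^2(\Rm^+)$ onto $L^2(\rho)$, which carries $\mathbf A$ to multiplication by $E$.
\end{theorem}

This applies to $\mathbf A_\sigma$. Indeed, $V_\sigma$ is bounded near infinity, so no boundary condition is imposed there. The restriction to $(0,1)$ has its domain in $H^1_0(0,1)$, so its resolvent is compact.

Since $\mathbf A$ is nonnegative and injective, $\rho$ is carried by $E>0$. We use the variable $k=\sqrt E$, regard $\rho$ as a measure in $k\in\Rm^+$, and call $u(x,k)=\phi(x,k^2)$ the wave functions. Thus
\[
 (\mathcal Fg)(k)=\int_0^\infty u(x,k)g(x)\dd x
\]
defines a unitary map onto $L^2(\rho)$ that carries $\sqrt{\mathbf A}$ to multiplication by $k$.

\subsection{Wave functions at infinity}

For large $x$ put
\[
 p(x,k)=\sqrt{k^2-V(x)},\qquad \theta(x,k)=kx-\sigma\left(\frac{Q_1(x)}{2k}+\frac{Q_2(x)}{8k^3}\right).
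\]

\begin{lemma}\label{ode}
There is a continuous function $c:\Rm^+\to\mathbb C\setminus\{0\}$ such that, locally uniformly in $k>0$,
\[
 p^{-1}u_x+\ii u=c(k)\ee^{\ii\theta(x,k)}+o(1),\qquad x\to\infty.
\]
\end{lemma}

\begin{proof}
Let $k$ vary in a compact set, and choose $R\geq1$ so that $V\leq k^2/2$ on $[R,\infty)$. Put $Z=(u_x+\ii pu)\ee^{-\ii\theta}$. As $u$ is a real nonzero solution, $Z\neq0$ and $p|u|\leq|Z|$. The equation $u_{xx}=-p^2u$ gives
\[
 Z_x=\ii(p-\theta_x)Z+\ii p_xu\,\ee^{-\ii\theta}.
\]
By Taylor's formula, $p=k-V/2k-V^2/8k^3+O(V^3)$. Hence
\[
 |Z_x/Z|\leq|p-\theta_x|+|p_x|/p\lesssim x^{-2}+x^{-3\beta}+|q'(x)|.
\]
The right side is integrable on $[R,\infty)$. So $Z(x)=Z(R)\exp\int_R^xZ_x/Z$ converges uniformly to a continuous function of $k$ without zeros. Since $p\to k$, the lemma follows.
\end{proof}

\section{Modified wave operators on the half line}\label{sec3}

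\subsection{Wave packets}

Set $\tau=1/2$ if $\beta>1/2$, and $\tau=2/3$ if $\beta\leq1/2$. Then $\varepsilon=\tau+\beta-1$ is positive. On the window $J_t=[t-t^\tau,t+t^\tau]$ we have, for large $t$,
\begin{equation}\label{osc}
 \int_{J_t}|V(x)-V(t)|\dd x\lesssim t^{-\varepsilon}.
\end{equation}
Indeed, the contribution of $\mu x^{-2}$ is $O(t^{\tau-2})$. That of $q$ is $O(t^{\tau-\beta})$ in the first case, by the bound on $q$, and $O(t^{2\tau-1-\beta})$ in the second, by the bound on $q'$. In each case the exponent equals $-\varepsilon$.

Fix $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1/2,1/2]$. Let $\chi_t(x)=\chi((x-t)/t^\tau)$. For $f\in C_c^\infty(\Rm^+)$ define
\[
 h_t(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\ee^{\ii\eta(k,t)-\ii kx}f(k)\dd k\quad(x\in\Rm),\qquad g_t=g_t[f]=\chi_th_t .
\]
For $t>1$ the packet $g_t$ belongs to $C_c^\infty(\Rm^+)$. It does not depend on $\sigma$ or $\mu$.

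\begin{lemma}\label{packet}
The following hold as $t\to+\infty$.
\begin{itemize}
 \item[(a)] $h_t-g_t\to0$ in $L^1(\Rm)$ and in $L^2(\Rm)$. In particular $\|g_t\|\to\|f\|$.
 \item[(b)] $\left|\int_t^x\ee^{\ii sy}h_t(y)\dd y\right|\lesssim\log t$, uniformly in $x\in J_t$ and $s\in\Rm$.
 \item[(c)] $\|\mathbf Ag_t[f]-g_t[k^2f]\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the support of $f$, every $k$-derivative of $P$ is $O(t^{1-\beta})=O(t^{\tau-\varepsilon})$. Integrating by parts $N$ times against $\ee^{\ii k(t-x)}$ gives
\[
 |h_t(x)|\lesssim_N\left(t^{\tau-\varepsilon}/|x-t|\right)^N .
\]
As $h_t=g_t$ for $|x-t|\leq t^\tau/2$, we get $\|h_t-g_t\|_{L^1}\lesssim t^{\tau-N\varepsilon}$, which tends to zero for large $N$. The rest follows from $|h_t|\lesssim1$ and $\|h_t\|=\|f\|$.

(b) Integrating first in $y$, we bound the integral by
\[
 \int_0^\infty|f(k)|\min\left\{t,\frac2{|s-k|}\right\}\dd k\lesssim\log t.
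\]

(c) The difference equals $V\chi_th_t-2\chi_t'h_t'-\chi_t''h_t$. Here $\|h_t\|$ and $\|h_t'\|$ do not depend on $t$, while $V\chi_t$, $\chi_t'$ and $\chi_t''$ tend to zero uniformly.
\end{proof}

The next lemma is the main step. Put
\[
 \psi_0(k,t)=\eta(k,t),\qquad\psi_1(k,t)=kt,\qquad m_\sigma(k)=\frac{\sqrt{2\pi}}{2\ii}\,c_\sigma(k).
\]

\begin{lemma}\label{key}
As $t\to+\infty$, locally uniformly in $k>0$,
\[
 (\mathcal F_\sigma g_t)(k)=\ee^{\ii\psi_\sigma(k,t)}m_\sigma(k)f(k)+o(1).
\]
\end{lemma}

\begin{proof}
Throughout this proof $p$ denotes the number $p(t,k)=\sqrt{k^2-V(t)}$, which does not depend on $x$. Let
\[
 a(x)=\left(p^{-1}u_x(x,k)+\ii u(x,k)\right)\ee^{-\ii px}.
\]
Then
\[
 u=\operatorname{Im}(a\ee^{\ii px}),\qquad a'(x)=p^{-1}\left(V(x)-V(t)\right)u\,\ee^{-\ii px}.
\]
By Lemma \ref{ode}, $u$ is uniformly bounded on $J_t$. So \eqref{osc} gives $\|a'\|_{L^1(J_t)}\lesssim t^{-\varepsilon}$, and the function $b=\chi_t\cdot(a-a(t))$ satisfies $\|b'\|_{L^1}\lesssim t^{-\varepsilon}$. One integration by parts and Lemma \ref{packet}(b) yield
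\[
 \left|\int b\,\ee^{\ii px}h_t\dd x\right|+\left|\int\bar b\,\ee^{-\ii px}h_t\dd x\right|\lesssim t^{-\varepsilon}\log t\to0.
\]
We may therefore replace $a(x)$ by $a(t)$ in $\mathcal Fg_t=\int\chi_t\operatorname{Im}(a\ee^{\ii px})h_t\dd x$. Since $a(t)$ is bounded, Lemma \ref{packet}(a) then removes $\chi_t$. Thus
\begin{align*}
 (\mathcal Fg_t)(k)&=\frac1{2\ii}\int_\Rm\left(a(t)\ee^{\ii px}-\overline{a(t)}\ee^{-\ii px}\right)h_t(x)\dd x+o(1)\\
 &=\frac{\sqrt{2\pi}}{2\ii}\,a(t)\ee^{\ii pt+\ii P(p,t)}f(p)+o(1).
\end{align*}
The second line is Fourier inversion; the term with $\ee^{-\ii px}$ vanishes because $f$ is supported in $\Rm^+$. Now $f(p)=f(k)+o(1)$, and $a(t)\ee^{\ii pt}=c(k)\ee^{\ii\theta(t,k)}+o(1)$ by Lemma \ref{ode}. It remains to check that
\begin{equation}\label{phase}
 \theta(t,k)+P(p,t)=\psi_\sigma(k,t)+o(1).
\end{equation}

If $\sigma=0$, then $\theta(t,k)=kt$ and $p=k+O(t^{-2})$. So $P(p,t)=P(k,t)+O(t^{-1-\beta})$, which gives \eqref{phase}.

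If $\sigma=1$, let $\gamma=\min\{\beta,2/5\}>1/3$. Then $Q_1=O(t^{1-\gamma})$, $Q_2-2qQ_1=O(t^{1-2\gamma})$, and
\[
 \frac1p=\frac1k+\frac{q(t)}{2k^3}+O(t^{-2\gamma}),\qquad\frac1{p^3}=\frac1{k^3}+O(t^{-\gamma}).
\]
Therefore
\[
 P(p,t)=\frac{Q_1}{2k}+\frac{qQ_1}{4k^3}+\frac{Q_2-2qQ_1}{8k^3}+O(t^{1-3\gamma})=\frac{Q_1}{2k}+\frac{Q_2}{8k^3}+o(1).
\]
This is $kt-\theta(t,k)+o(1)$, as required.
\end{proof}

\subsection{Half wave operators}

\begin{proposition}\label{half}
For every $\mu\geq0$, the limit
\[
 \mathbf W=\slim_{t\to+\infty}\ee^{-\ii\eta(\sqrt{\mathbf A_0},t)}\ee^{\ii t\sqrt{\mathbf A_1}}
\]
exists, is unitary from $L^2(\Rm^+)$ onto itself, and satisfies $\mathbf W\sqrt{\mathbf A_1}=\sqrt{\mathbf A_0}\,\mathbf W$.
\end{proposition}

\begin{proof}
Fix $\sigma$ and $f\in C_c^\infty(\Rm^+)$. Lemma \ref{packet}(c), applied to $f$ and to $k^{-2}f$, gives in $L^2(\rho)$
\[
 k^2\mathcal Fg_t[f]=\mathcal Fg_t[k^2f]+o(1),\qquad\mathcal Fg_t[f]=k^2\mathcal Fg_t[k^{-2}f]+o(1).
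\]
Let $I_r=[1/r,r]$ contain the support of $f$. Using the first identity for $k>r$ and the second for $k<1/r$, we obtain
\[
 \limsup_{t\to+\infty}\|\mathcal Fg_t\|_{L^2(\Rm^+\setminus I_r,\,\rho)}\leq r^{-2}\left(\|k^2f\|+\|k^{-2}f\|\right).
\]
On $I_r$, which has finite $\rho$-measure, Lemma \ref{key} holds uniformly. Letting $r\to\infty$, we conclude that
\begin{equation}\label{conv}
 \ee^{-\ii\psi_\sigma(k,t)}\mathcal F_\sigma g_t\to m_\sigma f\qquad\text{in }L^2(\rho_\sigma).
\end{equation}

Taking norms gives $\|m_\sigma f\|_{L^2(\rho_\sigma)}=\lim\|g_t\|=\|f\|$. Moreover, $m_\sigma$ is continuous and has no zeros, so the functions $m_\sigma f$ are dense in $L^2(\rho_\sigma)$. Hence
\[
 \Omega_\sigma f=\mathcal F_\sigma^{-1}(m_\sigma f)
\]
extends to a unitary operator from $L^2(\Rm^+,{\rm d}k)$ \emph{onto} $L^2(\Rm^+)$. It satisfies $\Omega_\sigma\ee^{\ii sk}=\ee^{\ii s\sqrt{\mathbf A_\sigma}}\Omega_\sigma$ for all $s\in\Rm$.

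The two cases of \eqref{conv} say that, in $L^2(\Rm^+)$,
\[
 \ee^{\ii t\sqrt{\mathbf A_1}}\Omega_1f=g_t+o(1)=\ee^{\ii\eta(\sqrt{\mathbf A_0},t)}\Omega_0f+o(1).
\]
The vectors $\Omega_1f$ are dense and all the operators are unitary. So the strong limit exists and equals $\Omega_0\Omega_1^{-1}$, which has the stated properties.
\end{proof}

\begin{remark}
The identity $\|mf\|_{L^2(\rho)}=\|f\|$ means that ${\rm d}\rho=|m|^{-2}\dd k$. Thus the absolute continuity of the spectrum, known for potentials of bounded variation since Weidmann \cite{Weidmann}, is a consequence of the proof.
\end{remark}

\subsection{Wave equations}

The passage to the energy space is the same for $X=\Rm^+$ and $X=\Rm^d$. Write $B=\sqrt{\mathbf H}$ and $B_0=\sqrt{\mathbf H_0}$. These operators have the same domain $H^1_0(X)$, and $\|B_0v\|\leq\|Bv\|$.

\begin{lemma}\label{energy}
Suppose that $\mathbf W(t)=\ee^{-\ii\eta(B_0,t)}\ee^{\ii tB}$ converges strongly in $L^2(X)$ to a unitary operator $\mathbf W$ with $\mathbf WB=B_0\mathbf W$. Then all the conclusions of Theorem \ref{thm1} hold on $X$.
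\end{lemma}

\begin{proof}
Let $v\in H^1_0(X)$. We have $\mathbf W(t)v\to\mathbf Wv$ and
\[
 \|B_0\mathbf W(t)v\|=\|B_0\ee^{\ii tB}v\|\leq\|Bv\|=\|B_0\mathbf Wv\|.
\]
So $B_0\mathbf W(t)v$ converges weakly to $B_0\mathbf Wv$, and the same inequality makes the convergence strong. Also $\mathbf W(t)Bv\to B_0\mathbf Wv$. Comparing
\begin{align*}
 \vec{\mathbf S}_q(t)(v,\ii Bv)&=\ee^{\ii\eta(B_0,t)}\left(\mathbf W(t)v,\ \ii\mathbf W(t)Bv\right),\\
 \vec{\mathbf U}(t)(\mathbf Wv,\ii B_0\mathbf Wv)&=\ee^{\ii\eta(B_0,t)}\left(\mathbf Wv,\ \ii B_0\mathbf Wv\right),
\end{align*}
we see that their difference tends to zero in $\dot H^1\times L^2$. Both propagators commute with complex conjugation, so
\[
 \vec{\mathbf U}(t)^{-1}\vec{\mathbf S}_q(t)\operatorname{Re}(v,\ii Bv)\to\operatorname{Re}(\mathbf Wv,\ii B_0\mathbf Wv).
\]
The pair $\operatorname{Re}(v,\ii Bv)=(\operatorname{Re}v,-B\operatorname{Im}v)$ has norm $\|Bv\|$ in $\dot{\mathcal H}^1_q\times L^2$. Such pairs are dense among real data, because $B$ has dense range. In the same way, the limits have norm $\|B_0\mathbf Wv\|=\|Bv\|$ and are dense among the real elements of $\dot H^1\times L^2$, because $\mathbf W$ maps $H^1_0(X)$ onto itself.

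The operators $\vec{\mathbf U}(t)^{-1}\vec{\mathbf S}_q(t)$ are contractions. Hence they converge on all real data, to an isometry onto the real data. By complexification, $\vec{\mathbf W}$ exists and is a unitary bijection.

Finally, let $\tilde P$ be one of the two simpler phases, and let $\tilde{\mathbf U}(t)$ be its evolution. Then $P-\tilde P$ has a finite limit for each $k>0$. Indeed, in both cases $Q_2$ converges and $qQ_1\to0$, and in the second case $Q_1$ converges too. The operator $\tilde{\mathbf U}(t)^{-1}\vec{\mathbf U}(t)$ is the matrix \eqref{defU} with $P-\tilde P$ in place of $\eta$. By dominated convergence it tends strongly to a unitary operator. Composing the two limits finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\mu=0$ we have $\mathbf A_0=\mathbf H_0$ and $\mathbf A_1=\mathbf H$. Apply Proposition \ref{half} and Lemma \ref{energy}.
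\end{proof}

\section{Wave equations in dimensions $d\geq3$}\label{sec4}

Let $\{\Phi_j\}$ be an orthonormal basis of $L^2(\mathbb S^{d-1})$ consisting of spherical harmonics, with $\Phi_j$ of degree $\nu_j$. The expansion
\[
 v(r\omega)=\sum_jr^{-\frac{d-1}2}w_j(r)\Phi_j(\omega)
\]
identifies $L^2(\Rm^d)$ with $\bigoplus_jL^2(\Rm^+)$. For finite sums with $w_j\in C_c^\infty(\Rm^+)$, and for $\sigma\in\{0,1\}$,
\[
 \int_{\Rm^d}\left(|\nabla v|^2+\sigma q|v|^2\right)\dd x=\sum_j\int_0^\infty\left(|w_j'|^2+\left(\frac{\mu_j}{r^2}+\sigma q\right)|w_j|^2\right)\dd r,
\]
where $\mu_j=(\nu_j+\frac{d-1}2)(\nu_j+\frac{d-3}2)\geq0$. These finite sums are dense in $H^1(\Rm^d)$, since $C_c^\infty(\Rm^d\setminus\{0\})$ is. So they form a core for the forms on both sides. Consequently $\mathbf H_0$ and $\mathbf H$ are the direct sums of the operators $\mathbf A_0$ and $\mathbf A_1$, respectively, with $\mu=\mu_j$.

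\begin{proof}[Proof of Theorem \ref{thm2}]
The phase $\eta$ does not depend on $j$. Hence $\ee^{-\ii\eta(B_0,t)}\ee^{\ii tB}$ is the direct sum of the unitary operators in Proposition \ref{half}, with $\mu=\mu_j$. The $j$-th summand converges strongly to a unitary intertwining operator $\mathbf W_j$. So the sum converges on vectors with finitely many components, and by density on all vectors. Its limit $\mathbf W=\bigoplus_j\mathbf W_j$ is unitary and satisfies $\mathbf WB=B_0\mathbf W$. Lemma \ref{energy} completes the proof.
\end{proof}

\end{document}
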